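\documentclass[11pt,leqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\sigma}
\newcommand{\tp}{\mathsf{T}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large deviation principle\\ for small noise It\^o processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Chiarini and Fischer on small noise large deviations for degenerate It\^o equations with predictable coefficients. A linear feedback converts the noise into a control, and one application of It\^o's formula bounds both the error and the energy. No variational representation, change of measure or tightness of laws is needed. Two of the six original hypotheses turn out to be superfluous, and strong well-posedness can be replaced by the existence of weak solutions.
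\end{abstract}

\section{Introduction}

Perturbing the ordinary differential equation $\dot\phi=b(\phi)$ in $\R^d$ by a small multiple of an $m$-dimensional Brownian motion $W$ leads to the diffusion
\begin{equation}\label{EqDiffusion}
 dX^\epsilon_t=b(X^\epsilon_t)\,dt+\sqrt{\epsilon}\,\s(X^\epsilon_t)\,dW_t,\qquad t\in[0,T].
\end{equation}
The theory of Freidlin and Wentzell measures how unlikely it is, for small $\epsilon$, that $X^\epsilon$ follows a prescribed path $\phi$. The cost of $\phi$ is the least energy $\frac12\int_0^T|f_t|^2dt$ of a control $f$ for which $\dot\phi=b(\phi)+\s(\phi)f$.

We use the following formulation. A \emph{good rate function} on a Polish space $\mathcal X$ is a map $I\colon\mathcal X\to[0,\infty]$ with compact sublevel sets. Random elements $X^\epsilon$ of $\mathcal X$ satisfy the \emph{Laplace principle} with rate function $I$ if
\[
 \lim_{\epsilon\to0+}-\epsilon\log\E\bigl[e^{-F(X^\epsilon)/\epsilon}\bigr]=\inf_{\mathcal X}\{I+F\}
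\]
for every bounded continuous $F\colon\mathcal X\to\R$. For good rate functions this is equivalent to the large deviation principle \citep[Section~1.2]{DE}.

There are several routes to this principle when $\s$ may be degenerate. The method of \citet{Az}, developed further in \citet{BC}, shows that $X^\epsilon$ is very likely to be near the controlled path when $\sqrt\epsilon\,W$ is near $\int_0^\cdot f_s\,ds$. It combines discretization with Girsanov's theorem and Schilder's theorem. \citet{Pu} proves exponential tightness and then identifies the limit points through maxingale problems; see \citet{dA} for another approach by exponential martingales. The weak convergence approach rests on the representation of $-\log\E[e^{-F(W)}]$ as the value of a stochastic control problem, due to \citet{BD}. With it, \citet[Theorem~2.1]{CF} obtained the Laplace principle for continuous coefficients that may depend on time, on the past of the solution and on $\epsilon$. Their proof is the shortest one we know in that generality. Besides the representation, it needs a Girsanov argument identifying the controlled processes, a truncation of nearly optimal controls, and an analysis of limit laws, whose tightness is assumed. Recently, for stochastic partial differential equations with locally Lipschitz coefficients, \citet{TV} used stopping arguments within the same approach to dispense with assumptions on the controlled processes.

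In this paper, we prove the theorem of Chiarini and Fischer directly. We construct a control from the noise by feeding back the difference between the stochastic integral and the controlled integral. It\^o's formula shows that this difference is small, and that the energy of the control has the right exponential tail (Lemma~\ref{LemmaTracking}). A deterministic stability lemma then gives both Laplace bounds. The only other tools from probability are the maximal inequality for nonnegative supermartingales and the tail of the one-dimensional normal distribution. From analysis we use the Arzel\`a--Ascoli theorem, weak compactness of balls in $L^2$, and the intermediate value theorem.

We have not found Lemma~\ref{LemmaTracking} in the literature, but the ideas involved have precedents. The feedback is a continuous-time gradient descent with adaptive step size. Deriving martingale tail bounds from inequalities for such algorithms is the theme of \citet{RS}, and the resulting estimate is akin to the self-normalized bounds of \citet{PKL}. Our use of half-spaces is a variant of the exposed point argument in the G\"artner--Ellis theorem \citep[Section~2.3]{DZ}. The stability lemma combines Tonelli's delayed approximations with the connectedness argument behind Kneser's theorem; see \citet{Ke} for that theorem in the case of Volterra equations.

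Section~\ref{SectLDP} contains the theorem and its proof, except for the stability lemma, which is proved in the appendix. Section~\ref{SectAppl} treats locally Lipschitz coefficients and an example that the original hypotheses exclude.

\section{General large deviation principle}\label{SectLDP}

Fix $T>0$, dimensions $d,m$, and a point $x\in\R^d$. Write $\W^d\doteq\mathbf C([0,T],\R^d)$, with norm $\|\cdot\|_\infty$, and $L^2\doteq L^2([0,T];\R^m)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The balls $S_N\doteq\{f\in L^2:\|f\|^2\le N\}$ carry the weak topology, in which they are compact and metrizable. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

The coefficients $b,b_\epsilon$ and $\s,\s_\epsilon$ are defined on $[0,T]\times\W^d$ and take values in $\R^d$ and $\R^{d\times m}$, respectively. All of them are assumed predictable. In particular, their values at $(t,\phi)$ depend only on the restriction of $\phi$ to $[0,t]$. We study the equation
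\begin{equation}\label{EqSDE}
 X^\epsilon_t=x+\int_0^tb_\epsilon(s,X^\epsilon)\,ds+\sqrt\epsilon\int_0^t\s_\epsilon(s,X^\epsilon)\,dW_s
\end{equation}
and, for $f\in L^2$, the control equation
\begin{equation}\label{EqControl}
 \phi_t=x+\int_0^tb(s,\phi)\,ds+\int_0^t\s(s,\phi)f_s\,ds,
\end{equation}
both for $t\in[0,T]$. A solution of \eqref{EqSDE} is a continuous adapted process, on a filtered probability space satisfying the usual conditions and carrying a Brownian motion $W$, such that almost surely $\int_0^T(|b_\epsilon|+|\s_\epsilon|^2)(s,X^\epsilon)\,ds<\infty$ and \eqref{EqSDE} holds. The space may depend on $\epsilon$; we do not show this in the notation.

The hypotheses of \citet{CF} are the following.
\begin{description}
\item[H1] On each compact subset of $\W^d$, the maps $b(t,\cdot)$ and $\s(t,\cdot)$ have a modulus of continuity that does not depend on $t$. For each $\phi\in\W^d$, the function $\s(\cdot,\phi)$ is square-integrable.
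\item[H2] As $\epsilon\to0$, $(b_\epsilon,\s_\epsilon)$ tends to $(b,\s)$ uniformly on $[0,T]\times\W^d$.
\item[H3] For small $\epsilon$, Equation~\eqref{EqSDE} has a strong solution and is pathwise unique.
\item[H4] For each $f\in L^2$, exactly one $\phi\in\W^d$ solves \eqref{EqControl}. It is denoted by $\Gamma_x(f)$.
\item[H5] The map $\Gamma_x$ is continuous on each $S_N$.
\item[H6] Let $\epsilon_n\to0$, and let $v^n$ be controls, predictable for the Brownian filtration, with values almost surely in one ball $S_N$. Let $Y^n$ solve \eqref{EqSDE} with $\epsilon=\epsilon_n$ and the additional drift $\s_{\epsilon_n}(s,Y^n)v^n_s$. Then $\{Y^n\}$ is tight and $\sup_n\E\int_0^T|\s(s,Y^n)|^2ds<\infty$.
\end{description}
We need only H1, H4, and a weaker form of H2:
\begin{description}
\item[H2$'$] As $\epsilon\to0$, $(b_\epsilon,\s_\epsilon)$ tends to $(b,\s)$ uniformly on bounded subsets of $[0,T]\times\W^d$.
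\end{description}

\begin{remark}
H2 implies H2$'$, and H3 supplies solutions of \eqref{EqSDE}. Hence Theorem~\ref{ThLDP} below contains Theorem~2.1 of \citet{CF}, which has the same conclusion under H1--H6. Hypothesis H5 will be obtained as a by-product, while H6 may fail; see Subsection~\ref{SectExample}.
\end{remark}

\begin{theorem}\label{ThLDP}
Assume H1, H2$'$ and H4. For each sufficiently small $\epsilon>0$, let $X^\epsilon$ be any solution of \eqref{EqSDE}. Then $\{X^\epsilon\}$ satisfies the Laplace principle on $\W^d$ with the good rate function
\[
 I_x(\phi)\doteq\inf\bigl\{\tfrac12\|f\|^2: f\in L^2,\ \Gamma_x(f)=\phi\bigr\},\qquad\inf\emptyset\doteq\infty.
\]
\end{theorem}

The proof starts by replacing a stochastic integral with an ordinary one.

\begin{lemma}\label{LemmaTracking}
Let $\epsilon>0$, and let $a$ be a predictable $\R^{k\times m}$-valued process such that $A_t\doteq1+\int_0^t|a_s|^2ds$ is almost surely finite on $[0,T]$. There are a predictable $\R^m$-valued process $v$ and a random variable $\xi\ge0$ such that
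\begin{equation}\label{EqTail}
 \Prb(\xi\ge L)\le e^{-L/\epsilon}\qquad\text{for all }L\ge0
\end{equation}
and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{EqTracking}
 \int_0^t|v_s|^2ds+\frac1{\sqrt\epsilon\,A_t^2}\Bigl|\sqrt\epsilon\int_0^ta_s\,dW_s-\int_0^ta_sv_s\,ds\Bigr|^2\le2\xi+\sqrt\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Set $\kappa_t\doteq\epsilon^{-1/2}A_t^{-2}$, and define $R$ and $v$ by
\[
 R_t=\sqrt\epsilon\int_0^ta_s\,dW_s-\int_0^ta_sv_s\,ds,\qquad v_t=\kappa_t\,a_t^\tp R_t.
\]
Path by path, this is a linear integral equation for $R$ with the integrable coefficient $\kappa aa^\tp$, so Picard iteration yields a continuous adapted solution. In particular, $\|v\|<\infty$ almost surely. Since $\kappa$ is continuous and nonincreasing and $\kappa R^\tp a=v^\tp$, It\^o's formula gives
\[
 \kappa_t|R_t|^2\le2\sqrt\epsilon\int_0^tv_s^\tp dW_s-2\int_0^t|v_s|^2ds+\epsilon\int_0^t\kappa_s|a_s|^2ds.
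\]
The last term equals $\sqrt\epsilon\,(1-1/A_t)\le\sqrt\epsilon$. Thus \eqref{EqTracking} holds with
\[
 \xi\doteq\max_{t\in[0,T]}Y_t,\qquad Y_t\doteq\sqrt\epsilon\int_0^tv_s^\tp dW_s-\frac12\int_0^t|v_s|^2ds.
\]
The process $e^{Y/\epsilon}$ is the stochastic exponential of $\epsilon^{-1/2}\int_0^\cdot v_s^\tp dW_s$, hence a nonnegative supermartingale starting at $1$. Its maximum reaches a level $\ell>0$ with probability at most $1/\ell$, which is \eqref{EqTail}.
\end{proof}

Given $g\in L^2$, apply Lemma~\ref{LemmaTracking} to the $(d+1)\times m$ matrix $a_t$ obtained by appending the row $g_t^\tp$ to $\s_\epsilon(t,X^\epsilon)$. Call the results $v^\epsilon$ and $\xi^\epsilon$, and put
\[
 Z^\epsilon\doteq\sqrt\epsilon\int_0^Tg_s^\tp dW_s.
\]
Redefine $\xi^\epsilon$ to be $\infty$ on a null set outside which $A_T<\infty$ and \eqref{EqSDE} and \eqref{EqTracking} hold for all $t$. We can now argue with individual sample points.

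\begin{lemma}\label{LemmaPoints}
Let $\epsilon_n\to0$, and let $\omega_n$ be sample points with $\sup_n\xi^{\epsilon_n}(\omega_n)<\infty$. Then there is $f\in L^2$ such that, along a subsequence,
\[
 X^{\epsilon_n}(\omega_n)\to\Gamma_x(f),\qquad Z^{\epsilon_n}(\omega_n)\to\langle g,f\rangle,\qquad\tfrac12\|f\|^2\le\liminf_n\xi^{\epsilon_n}(\omega_n).
\]
\end{lemma}

\begin{proof}
Write $\psi^n\doteq X^{\epsilon_n}(\omega_n)$ and $f^n\doteq v^{\epsilon_n}(\omega_n)$, and let $N$ be an upper bound for the numbers $2\xi^{\epsilon_n}(\omega_n)+\sqrt{\epsilon_n}$. By \eqref{EqTracking}, $f^n\in S_N$. Pass to a subsequence converging weakly to some $f$. The third assertion follows from \eqref{EqTracking} and the weak lower semicontinuity of the norm.

Put $\eta_n\doteq\epsilon_n^{1/4}\sqrt N(1+\|g\|^2)$. Equation~\eqref{EqSDE} and the first $d$ coordinates of the vector in \eqref{EqTracking} give, for all $t\in[0,T]$,
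\begin{multline}\label{EqApprox}
 \Bigl|\psi^n_t-x-\int_0^t\bigl(b_{\epsilon_n}(s,\psi^n)+\s_{\epsilon_n}(s,\psi^n)f^n_s\bigr)ds\Bigr|\\
 \le\eta_n\Bigl(1+\int_0^t|\s_{\epsilon_n}(s,\psi^n)|^2ds\Bigr).
\end{multline}
Such approximate solutions of \eqref{EqControl} converge to $\Gamma_x(f)$, by Lemma~\ref{LemmaStability} in the appendix. It then follows from H1 and H2$'$ that the right side of \eqref{EqApprox} at $t=T$ tends to zero. By the last coordinate in \eqref{EqTracking}, the same quantity bounds $|Z^{\epsilon_n}(\omega_n)-\langle g,f^n\rangle|$. This proves the second assertion.
\end{proof}

For the two Laplace bounds, fix $\delta>0$ and a bounded continuous function $F\colon\W^d\to\R$. Set $M\doteq\sup|F|$ and
\[
 c\doteq\inf_{\W^d}\{I_x+F\}=\inf_{f\in L^2}\bigl\{\tfrac12\|f\|^2+F(\Gamma_x(f))\bigr\}.
\]
The choice $f=0$ shows that $c\le M$.

\begin{proof}[Proof of the lower bound]
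Take $g=0$. We claim that for all small $\epsilon$,
\begin{equation}\label{EqPointwise}
 F(X^\epsilon)+(\xi^\epsilon\wedge2M)\ge c-\delta\qquad\text{at every sample point.}
\end{equation}
Otherwise the inequality fails at points $\omega_n$ for some sequence $\epsilon_n\to0$. Since $c\le M$, this forces $\xi^{\epsilon_n}(\omega_n)<2M$. Lemma~\ref{LemmaPoints} then yields $f$ with $F(\Gamma_x(f))+\frac12\|f\|^2\le c-\delta$, contrary to the definition of $c$.

By \eqref{EqTail},
\[
 \E\bigl[e^{(\xi^\epsilon\wedge2M)/\epsilon}\bigr]=1+\frac1\epsilon\int_0^{2M}e^{L/\epsilon}\Prb(\xi^\epsilon\ge L)\,dL\le1+\frac{2M}\epsilon.
\]
Together with \eqref{EqPointwise}, this gives $\E[e^{-F(X^\epsilon)/\epsilon}]\le(1+2M/\epsilon)\,e^{-(c-\delta)/\epsilon}$. As $\delta$ is arbitrary,
\[
 \liminf_{\epsilon\to0+}-\epsilon\log\E\bigl[e^{-F(X^\epsilon)/\epsilon}\bigr]\ge c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
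Take any $g\in L^2$, and define $L_\epsilon>0$ by
\[
 \Prb\bigl(Z^\epsilon\ge\|g\|^2\bigr)=2e^{-L_\epsilon/\epsilon}.
\]
The variable $Z^\epsilon$ is centered normal with variance $\epsilon\|g\|^2$, so $L_\epsilon\to\frac12\|g\|^2$ as $\epsilon\to0$. (If $g=0$, then $L_\epsilon=\epsilon\log2$.) By \eqref{EqTail}, the event
\[
 B_\epsilon\doteq\bigl\{Z^\epsilon\ge\|g\|^2,\ \xi^\epsilon<L_\epsilon\bigr\}
\]
has probability at least $e^{-L_\epsilon/\epsilon}$.

We claim that $F(X^\epsilon)\le F(\Gamma_x(g))+\delta$ on $B_\epsilon$ for all small $\epsilon$. Otherwise, Lemma~\ref{LemmaPoints} applied to points $\omega_n\in B_{\epsilon_n}$ where this fails yields $f$ with
\[
 F(\Gamma_x(f))\ge F(\Gamma_x(g))+\delta,\qquad\langle g,f\rangle\ge\|g\|^2,\qquad\|f\|^2\le\|g\|^2.
\]
The last two inequalities give $\|f-g\|^2\le0$. So $f=g$, which contradicts the first.

Restricting the expectation to $B_\epsilon$, we obtain for small $\epsilon$
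\[
 -\epsilon\log\E\bigl[e^{-F(X^\epsilon)/\epsilon}\bigr]\le F(\Gamma_x(g))+\delta+L_\epsilon.
\]
Let $\epsilon\to0$, then $\delta\to0$, and take the infimum over $g$. The upper limit of the left side is thus at most $c$.
\end{proof}

\begin{proof}[Goodness of the rate function]
Lemma~\ref{LemmaStability} with $\epsilon_n=\eta_n=0$ and $\psi^n=\Gamma_x(f^n)$ shows that H5 holds. Each set $\Gamma_x(S_N)$ is therefore compact, and so is $\{I_x\le L\}=\bigcap_{N>2L}\Gamma_x(S_N)$ for $L\ge0$.
\end{proof}

\section{Two applications}\label{SectAppl}

\subsection{Locally Lipschitz continuous coefficients}

Write $|\phi|^*_t\doteq\sup_{s\le t}|\phi_s|$. Assume H2$'$, and suppose that there are constants $K$ and $K_r$, $r>0$, such that
\begin{align*}
 |b(t,\phi)|\vee|\s(t,\phi)|&\le K(1+|\phi|^*_t),\\
 |b(t,\phi)-b(t,\psi)|\vee|\s(t,\phi)-\s(t,\psi)|&\le K_r|\phi-\psi|^*_t\quad\text{if }|\phi|^*_t\vee|\psi|^*_t\le r.
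\end{align*}
Then H1 is immediate. To check H4, fix $f\in L^2$ and put $w_t\doteq\int_0^t(1+|f_s|)\,ds$. By induction, the Picard iterates $\phi^k$ for \eqref{EqControl}, started at the constant path $x$, satisfy $1+|\phi^k|^*_t\le(1+|x|)e^{Kw_t}$. They thus stay in a ball of some radius $r$, and $|\phi^{k+1}-\phi^k|^*_t\le2r(K_rw_t)^k/k!$. Hence they converge to a solution, which is unique by Gronwall's lemma.

Theorem~\ref{ThLDP} therefore applies to any family of solutions of \eqref{EqSDE}. This recovers Theorem~3.1 of \citet{CF} without moment estimates or truncation of the coefficients.

\subsection{A rapidly growing dispersion coefficient}\label{SectExample}

Let $d=2$, $m=1$, $x=0$, and
\[
 b_\epsilon=b=0,\qquad\s_\epsilon(t,\phi)=\s(t,\phi)=\bigl(1,\exp((\phi^1_t)^4)\bigr)^\tp,
\]
where $\phi^1$ is the first coordinate of $\phi$. Equations \eqref{EqSDE} and \eqref{EqControl} are solved by integrating one coordinate after the other. So H1--H4 hold, and Theorem~\ref{ThLDP} applies. However, for $t>0$,
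\[
 \E\bigl[|\s(t,X^\epsilon)|^2\bigr]\ge\E\bigl[\exp(2\epsilon^2W_t^4)\bigr]=\infty,
\]
so H6 fails already for the zero control.

\appendix
\section{Appendix}

The following lemma is purely deterministic. We use the convention $b_0\doteq b$, $\s_0\doteq\s$.

\begin{lemma}\label{LemmaStability}
Assume H1, H2$'$ and H4. Let $\epsilon_n,\eta_n\ge0$ tend to zero, and let $f^n\to f$ in $S_N$. If $\psi^n\in\W^d$ satisfy \eqref{EqApprox} for all $t\in[0,T]$, then $\psi^n\to\Gamma_x(f)$ in $\W^d$.
\end{lemma}

\begin{proof}
Let $\phi\doteq\Gamma_x(f)$. For $u\in\W^d$ and $h\in S_N$, put
\[
 G(u,h)_t\doteq\int_0^t\bigl[b(s,\phi+u)-b(s,\phi)\bigr]ds+\int_0^t\bigl[\s(s,\phi+u)-\s(s,\phi)\bigr]h_s\,ds.
\]
Line segments in $\W^d$ are compact, and so are convergent sequences together with their limits. By H1, the two brackets are therefore bounded in $s$, and continuous in $u$ uniformly in $s$. Also, for any square-integrable matrix function $q$,
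\begin{equation}\label{EqWeakStrong}
 h\mapsto\int_0^\cdot q_sh_s\,ds\quad\text{is continuous from $S_N$ to $\W^d$,}
\end{equation}
because these paths are equicontinuous and their value at each time is weakly continuous in $h$. Hence $G\colon\W^d\times S_N\to\W^d$ is continuous. By H4, the equation $u=G(u,f)$ has only the solution $u=0$.

Suppose the lemma is false. After passing to a subsequence, $\|\psi^n-\phi\|_\infty\ge\delta>\eta_n$ for all $n$ and some $\delta>0$. We may take $\delta$ so small that both brackets have norm at most $1$ whenever $\|u\|_\infty\le\delta$. For such $u$, with $C\doteq\sqrt T+\sqrt N$,
\begin{equation}\label{EqHoelder}
 |G(u,h)_t-G(u,h)_s|\le C\sqrt{|t-s|},\qquad s,t\in[0,T],\ h\in S_N.
\end{equation}
We shall construct a solution of $z=G(z,f)$ with $\|z\|_\infty=\delta$.

We first stop the paths. Since $|\psi^n_0-\phi_0|\le\eta_n<\delta$, there is a first time $t_n$ at which $|\psi^n_t-\phi_t|=\delta$. Let $u^n_t\doteq(\psi^n-\phi)_{t\wedge t_n}$, so that $\|u^n\|_\infty=\delta$. Up to time $t_n$, the coefficients take the same values at $\psi^n$ as at $\phi+u^n$. Write $r^n_t$ for the vector whose norm is estimated in \eqref{EqApprox}. For $t\le t_n$,
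\begin{multline}\label{EqResidual}
 u^n_t-G(u^n,f^n)_t=r^n_t+\int_0^t\s(s,\phi)(f^n_s-f_s)\,ds\\
 +\int_0^t\bigl((b_{\epsilon_n}-b)(s,\phi+u^n)+(\s_{\epsilon_n}-\s)(s,\phi+u^n)f^n_s\bigr)ds.
\end{multline}
All three terms on the right tend to zero uniformly on $[0,t_n]$. For the first, use \eqref{EqApprox} and the bound $|\s_{\epsilon_n}(s,\psi^n)|\le|\s(s,\phi)|+2$, valid for $s\le t_n$ and large $n$. For the second use \eqref{EqWeakStrong}, and for the third H2$'$.

Hypothesis H4 concerns only the whole interval $[0,T]$, so we need approximate solutions on that interval. Introduce a delay by setting
\[
 G_n(u)_t\doteq G(u,f^n)_{(t-T/n)^+},\qquad e^n_t\doteq\bigl(u^n-G_n(u^n)\bigr)_{t\wedge t_n}.
\]
By \eqref{EqHoelder} and \eqref{EqResidual}, $\|e^n\|_\infty\to0$. Fix $n$, and for $\lambda\in[0,1]$ consider the map
\[
 P_\lambda\colon\W^d\to\W^d,\qquad P_\lambda(z)\doteq G_n(z)+\lambda e^n.
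\]
On $[0,T/n]$, the path $P_\lambda(z)$ does not depend on $z$. On $[0,(k+1)T/n]$, it depends only on the restriction of $z$ to $[0,kT/n]$. The $n$-fold iterate of $P_\lambda$ is therefore a constant map. Its value $z^{n,\lambda}$ is a fixed point of $P_\lambda$ and is continuous in $\lambda$, since $G_n$ is continuous.

We have $z^{n,0}=0$ because $G_n(0)=0$. Moreover, $z^{n,1}=u^n$ on $[0,t_n]$, because $P_1$ maps the set of paths that agree with $u^n$ on $[0,t_n]$ into itself. Thus $\|z^{n,1}\|_\infty\ge\delta$. By the intermediate value theorem, one of the paths $z^{n,\lambda}$, call it $z^n$, has $\|z^n\|_\infty=\delta$. By \eqref{EqHoelder},
\[
 \|z^n-G(z^n,f^n)\|_\infty\le\|e^n\|_\infty+C\sqrt{T/n}\longrightarrow0.
\]

The paths $G(z^n,f^n)$ start at zero and satisfy \eqref{EqHoelder}. By the Arzel\`a--Ascoli theorem they converge along a subsequence to some $z$, and then so do the $z^n$. Continuity of $G$ gives $z=G(z,f)$, while $\|z\|_\infty=\delta>0$. This contradicts H4.
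\end{proof}

\end{document}
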